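\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of mixed inequalities]{A short proof of the mixed inequalities for operators associated to a critical radius function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the mixed weak type inequalities of Berra, Pradolini and Quijano for the maximal operators associated to a critical radius function and for Schr\"odinger-Calder\'on-Zygmund operators of $(s,\delta)$ type, $1<s\leq\infty$. All of them follow from one elementary inequality for the weights and one stopping time over subcritical cubes. No factorization of weights and no localization to critical cubes is needed. For $s<\infty$ we also obtain a larger class of weights.
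\end{abstract}

\maketitle

\section{Introduction}

Muckenhoupt's theorem \cite{Muck} identifies $A_p$ as the class of weights $w$ for which the Hardy-Littlewood maximal operator $M$ is bounded on $L^p(w)$. Looking for another route to this result, E.~Sawyer \cite{Sawyer} considered the \emph{mixed inequality}
\begin{equation}\label{mixed}
uv\left(\left\{x\in\RR^d:\frac{|T(fv)(x)|}{v(x)}>t\right\}\right)\leq\frac Ct\int_{\RR^d}|f|uv,\qquad t>0,\quad f\in L^1(uv),
\end{equation}
and established it for $T=M$, $d=1$ and $u,v\in A_1$. D.~Cruz-Uribe, J.~M.~Martell and C.~P\'erez \cite{CMP} carried it to all dimensions and to Calder\'on-Zygmund operators, and also treated the hypothesis $u\in A_1$, $v\in A_\infty(u)$. Other proofs under this hypothesis are in \cite{BCP} and \cite{CR}. The case $u\in A_1$, $v\in A_\infty$ was settled in \cite{LOP}.

F.~Berra, G.~Pradolini and P.~Quijano \cite{BPQ} proved the corresponding results for a \emph{critical radius function}. This is a function $\rho:\RR^d\to(0,\infty)$ such that, for some $C_0,N_0\geq1$ and all $x,y$,
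\begin{equation}\label{rho}
C_0^{-1}\rho(x)\left(1+\frac{|x-y|}{\rho(x)}\right)^{-N_0}\leq\rho(y)\leq C_0\,\rho(x)\left(1+\frac{|x-y|}{\rho(x)}\right)^{\frac{N_0}{N_0+1}}.
\end{equation}
Our purpose is to give a single short proof of their three main theorems.

Cubes have sides parallel to the axes. We write $x_Q$ for the center of $Q$, $r_Q$ for half its diameter, $\av f_Q$ for the mean of $f$ on $Q$, and $\psi(Q)=1+r_Q/\rho(x_Q)$. The first theorem concerns the maximal operators
\[
M^{\rho,\sigma}f(x)=\sup_{Q\ni x}\psi(Q)^{-\sigma}\av{|f|}_Q .
\]
The classes of weights are recalled in \S~\ref{prelim}.

\begin{thm}\label{thmM}
If $u\in A_1^\rho$ and $v\in A_\infty^\rho(u)$, then \eqref{mixed} holds with $T=M^{\rho,\sigma}$ for some $\sigma\geq0$.
\end{thm}

Let $1<s\leq\infty$ and $0<\delta\leq1$. Consider a linear operator $T$, bounded on $L^p$ for $1<p<s$, which has a kernel $K$:
\begin{equation}\label{rep}
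Tf(x)=\int K(x,y)f(y)\,dy\qquad\text{for }f\in L_c^\infty\text{ and a.e. }x\notin\operatorname{supp}f.
\end{equation}
When $s=\infty$, it is called a \emph{Schr\"odinger-Calder\'on-Zygmund operator (SCZO) of $(\infty,\delta)$ type} if
\begin{align}
|K(x,y)|&\leq\frac{C_N}{|x-y|^d}\left(1+\frac{|x-y|}{\rho(x)}\right)^{-N}&&\text{for every }N>0,\label{size}\\
|K(x,y)-K(x,z)|&\leq C\frac{|y-z|^\delta}{|x-y|^{d+\delta}}&&\text{when }|x-y|>2|y-z|.\label{smooth}
\end{align}

\begin{thm}\label{thmInf}
If $u\in A_1^\rho$ and $v\in A_\infty^\rho(u)$, then \eqref{mixed} holds for every SCZO of $(\infty,\delta)$ type.
\end{thm}

When $s<\infty$, the pointwise conditions give way to conditions on the annuli $A(z,R)=\{x:R<|x-z|<2R\}$. The operator is a \emph{SCZO of $(s,\delta)$ type} if
\begin{equation}\label{sizeS}
\|K(\cdot,y)\|_{L^s(A(z,R))}\leq C_NR^{-d/s'}\left(1+\frac R{\rho(z)}\right)^{-N}
\end{equation}
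for every $N>0$ and $|y-z|<R/2$, and
\begin{equation}\label{smoothS}
\|K(\cdot,y)-K(\cdot,z)\|_{L^s(A(z,R))}\leq CR^{-d/s'}\left(\frac rR\right)^\delta
\end{equation}
for $|y-z|<r\leq\rho(z)$ and $r<R/2$.

\begin{thm}\label{thmS}
Let $1<s<\infty$. If $u^{s'}\in A_1^\rho$ and $v\in A_\infty^\rho(u)$, then \eqref{mixed} holds for every SCZO of $(s,\delta)$ type. In particular, it holds if $u^\beta\in A_1^\rho$ and $v\in A_\infty^\rho(u^\beta)$ for some $\beta>s'$.
\end{thm}

\begin{rem}\label{remhyp}
We have made explicit two conditions that the proofs in \cite{BPQ} use but the statements there omit.
\begin{enumerate}
\item[(a)] For $s=\infty$, the definition in \cite{BPQ} asks for weak type $(1,1)$, and boundedness on every $L^p$, $1<p<\infty$, is then taken as known \cite[Remark 1]{BPQ}.
\item[(b)] Theorem 3 of \cite{BPQ} assumes $u^{s'}\in A_1^\rho$ and $v\in A_\infty^\rho(u^\beta)$. Its proof applies \cite[Proposition 3]{BPQ} to $u^\beta$, which requires $u^\beta\in A_1^\rho$.
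\end{enumerate}
The appendix shows that \eqref{mixed} can fail if either condition is dropped.
\end{rem}

The proof in \cite{BPQ} has three parts. First, factorization and reverse H\"older theory are developed for $A_p^\rho$, in order to bound $uv(Q)/v(Q)$ by $\inf_Qu$. Second, each operator is split into local and global pieces along a covering by critical cubes, and a Calder\'on-Zygmund decomposition is made in each of these cubes. Third, $M^{\rho,\sigma}$ is treated separately, with $3^d$ dyadic grids and another decomposition. The later paper \cite{BPQ2} extends Theorems~\ref{thmM} and~\ref{thmInf} to $v\in A_\infty^\rho$, a case not considered here. It keeps the covering and the grids, and adds principal cubes and extrapolation.

We replace the first part by Lemma~\ref{key}, which uses only the definitions. The second part becomes one stopping time in $\RR^d$, with no global piece. The third part is unnecessary, because a linearization of $M^{\rho,\sigma}$ is covered by the same argument. As in \cite{BPQ}, we take the weighted strong type estimates as known.

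Several ingredients come from earlier work. Estimating the good part in $L^q(uv^{1-q})$ goes back to \cite{CMP}, and to \cite{OPR,BCP} for singular integrals. A global decomposition with no cancellation on the large cubes was used by B.~Bongioanni, E.~Harboure and O.~Salinas \cite{BHS2}. F.~Berra, G.~Pradolini and J.~Recchi \cite{BPR} adapted it to mixed inequalities for commutators. Theirs is the closest argument to ours, but it takes both Theorem~\ref{thmInf} and the bound for $uv(Q)/v(Q)$ from \cite{BPQ}. Combining size and smoothness by a geometric mean is as in \cite[Lemma 4]{BHQ}. Regarding a smoothed maximal function as a singular integral is classical; see \cite{RRT}.

The estimates for the weights are in \S~\ref{prelim}, and the theorems are proved in \S~\ref{proofs}. In \S~\ref{appl} we record what they give for Schr\"odinger operators.

\section{Preliminaries and auxiliary results}\label{prelim}

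Weights are locally integrable and positive almost everywhere. We write $X\lesssim Y$ for $X\leq CY$. For quantities depending on a cube $Q$, we write $X\preceq Y$ if $X\leq C\psi(Q)^\theta Y$ with $C$ and $\theta\geq0$ independent of $Q$. Throughout,
\[
m_Q=\operatorname*{ess\,inf}_Qu,\qquad Q^*=4\sqrt d\,Q .
\]
The concentric dilate $Q^*$ contains the ball $B(x_Q,4r_Q)$. A cube is \emph{subcritical} if $r_Q\leq\rho(x_Q)$. In that case $\psi(Q^*)\lesssim1$, so on $Q^*$ the relation $\preceq$ reduces to $\lesssim$.

In this notation, $u\in A_1^\rho$ means $\av u_Q\preceq m_Q$. For $1<p<\infty$, $v\in A_p^\rho(u)$ means
\[
\av{uv}_Q\,\av{uv^{1-p'}}_Q^{p-1}\preceq\av u_Q^p .
\]
We put $A_p^\rho=A_p^\rho(1)$ and $A_\infty^\rho(u)=\bigcup_pA_p^\rho(u)$. By Jensen's inequality, the classes $A_p^\rho(u)$ increase with $p$, and $u\in A_1^\rho$ implies $u^\alpha\in A_1^\rho$ for $0<\alpha<1$.

We shall use the following strong type estimates. See \cite[Theorem 1]{BHQ} and \cite[Theorems 5 and 6, Propositions 5 and 6]{BCH} for (a), and \cite[Proposition 3]{BCH} for (b).

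\begin{thmA}
Let $1<q<s\leq\infty$ and $w^{1-q'}\in A^\rho_{q'/s'}$.
\begin{enumerate}
\item[(a)] Every SCZO of $(s,\delta)$ type is bounded on $L^q(w)$.
\item[(b)] If $s=\infty$, so that the hypothesis means $w\in A_q^\rho$, then $M^{\rho,\sigma}$ is bounded on $L^q(w)$ for all large $\sigma$.
\end{enumerate}
\end{thmA}

For Theorem~\ref{thmS} only, we also use that each $W\in A_1^\rho$ satisfies $W^{1+\varepsilon}\in A_1^\rho$ for some $\varepsilon>0$. This is immediate from the reverse H\"older inequality \cite[Lemma 5]{BHS1}.

Our starting point is that the powers of $u$ in the two factors of the $A_p^\rho(u)$ condition can be lowered independently.

\begin{lem}\label{key}
Let $\beta\geq1$, $1<p<\infty$, $u^\beta\in A_1^\rho$ and $v\in A_p^\rho(u^\beta)$. Then, for all real $a,b\leq\beta$,
\[
\av{u^av}_Q\,\av{u^bv^{1-p'}}_Q^{p-1}\preceq m_Q^{a+b(p-1)}.
\]
\end{lem}

\begin{proof}
Almost everywhere on $Q$ we have $u^a\leq m_Q^{a-\beta}u^\beta$ and $u^b\leq m_Q^{b-\beta}u^\beta$. It remains to note that
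$\av{u^\beta v}_Q\av{u^\beta v^{1-p'}}_Q^{p-1}\preceq\av{u^\beta}_Q^p\preceq m_Q^{\beta p}$.
\end{proof}

This computation appears in \cite[Lemma 7 and Proposition 4]{BPQ} and \cite[Lemma 2.1]{BPR} for exponents with $a+b(p-1)=0$. It is the unbalanced choice $(a,b)=(1,0)$ that makes factorization unnecessary.

\begin{lem}\label{weights}
Let $1<s\leq\infty$, $u^{s'}\in A_1^\rho$ and $v\in A_\infty^\rho(u)$. There is $1<q<s$ such that $w=uv^{1-q}$ satisfies $w^{1-q'}\in A^\rho_{q'/s'}$ and, for every subcritical cube $Q$,
\begin{equation}\label{two}
uv(Q^*)\lesssim m_Q\,v(Q),\qquad \av v_{Q^*}^{q-1}\,w(Q)\lesssim m_Q|Q| .
\end{equation}
\end{lem}

\begin{proof}
Fix $p_0>1$ with $v\in A_{p_0}^\rho(u)$, let $p>p_0$, and define $q$ by $q'=ps'$. Since $u\in A_1^\rho$, Lemma~\ref{key} applies with $\beta=1$ and any of the exponents $p_0$, $p$, $q'$.

H\"older's inequality gives $1\leq\av v_Q\av{v^{1-p'}}_Q^{p-1}$. Hence the choice $(a,b)=(1,0)$ on $Q^*$ yields
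\[
\av{uv}_{Q^*}\lesssim\av v_Q\,\av{uv}_{Q^*}\av{v^{1-p'}}_{Q^*}^{p-1}\lesssim\av v_Q\,m_{Q^*}.
\]
The choice $(a,b)=(0,1)$, with exponent $q'$, yields $\av v_{Q^*}^{q-1}\av w_{Q^*}\lesssim m_{Q^*}$. As $m_{Q^*}\leq m_Q$, we have \eqref{two}.

Since $w^{1-q'}=u^{1-q'}v$, the remaining assertion is
\begin{equation}\label{dual}
\av{u^{1-q'}v}_Q\,\av{u^bv^{1-p'}}_Q^{p-1}\preceq1,\qquad b=\frac{q'-1}{p-1}.
\end{equation}
If $s=\infty$, this is Lemma~\ref{key} with $(a,b)=(1-p,1)$. If $s<\infty$, put $c=(q'-1)/(p-p_0)$. Then $c\to s'$ as $p\to\infty$, so we can fix $p$ with $u^c\in A_1^\rho$. By H\"older's inequality with exponents $\frac{p-1}{p_0-1}$ and $\frac{p-1}{p-p_0}$, the left side of \eqref{dual} is at most
\[
\av v_Q\av{v^{1-p_0'}}_Q^{p_0-1}\cdot\left(m_Q^{-c}\av{u^c}_Q\right)^{p-p_0}.
\]
This is $\preceq1$, by Lemma~\ref{key} with $a=b=0$.
\end{proof}

We also need two standard consequences of \eqref{rho}. With $\kappa=2^{N_0}C_0$, the lower bound in \eqref{rho} gives
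\begin{equation}\label{near}
\rho(x_Q)\leq\kappa\rho(x)\qquad\text{if $Q$ is subcritical and }x\in\overline Q.
\end{equation}
Next,
\begin{equation}\label{far}
1+\frac R{\rho(z)}\lesssim\left(1+\frac R{\rho(x)}\right)^{N_0+1}\qquad\text{if }|x-z|\leq2R.
\end{equation}
Indeed, call the left side $\Psi$ and let $D=2C_0\Psi^{N_0/(N_0+1)}$. The upper bound in \eqref{rho} gives $\rho(x)\leq D\rho(z)$, so $\Psi\leq D(1+R/\rho(x))$, which is \eqref{far}.

\begin{rem}\label{unify}
Let $x\in A(z,R)$ and $|y-z|<R/4$. Then $|x-y|>3R/4>2|y-z|$. So, for $s=\infty$ and such $y$, \eqref{smooth} implies \eqref{smoothS}. Likewise, by \eqref{far}, condition \eqref{size} with exponent $(N_0+1)N$ implies \eqref{sizeS} with exponent $N$.
\end{rem}

\section{Proof of the main results}\label{proofs}

The three theorems follow from the next proposition, in which $F$ plays the role of $fv/t$.

\begin{prop}\label{main}
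Let $s,u,v,q,w$ be as in Lemma~\ref{weights}, and fix $\theta\geq1$ such that $\av{u^{s'}}_Q^{1/s'}\lesssim\psi(Q)^\theta m_Q$ for all cubes. Let $T$ be a bounded linear operator on $L^q(w)$ satisfying \eqref{rep}. Assume \eqref{sizeS} with $N=2\theta$, and \eqref{smoothS}, whenever $|y-z|<r\leq\rho(z)$ and $R\geq4r$. Then
\[
uv(\{|TF|>v\})\leq C\int|F|u,\qquad F\in L^\infty_c,
\]
where $C$ depends on $T$ only through $\delta$ and the constants in these hypotheses.
\end{prop}

\begin{proof}
Consider the subcritical dyadic cubes $Q$ such that
\begin{equation}\label{stop}
\int_Q|F|>v(Q).
\end{equation}
They meet the support of $F$, on which $\rho$ is bounded, so by \eqref{near} they all lie in one bounded set. Let $\FF$ be the family of the maximal ones, and let $\Omega$ be its union. These cubes are disjoint, so
\begin{equation}\label{sum}
\sum_{Q\in\FF}m_Q\int_Q|F|\leq\int|F|u .
\end{equation}
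Since $\rho$ is locally bounded below, all small dyadic cubes containing a given point are subcritical. By Lebesgue's differentiation theorem, $|F|\leq v$ a.e.\ outside $\Omega$.

Let $\FF_1$ consist of those $Q\in\FF$ whose dyadic parent $\widehat Q$ is subcritical, and let $\FF_2=\FF\setminus\FF_1$. If $Q\in\FF_1$, then $\widehat Q\subseteq Q^*$ fails \eqref{stop}. If $Q\in\FF_2$, then $\rho(x_{\widehat Q})<2r_Q$, and \eqref{near} applies at $x_{\widehat Q}$, which is a vertex of $Q$. Therefore
\begin{equation}\label{types}
\av{|F|}_Q\lesssim\av v_{Q^*}\quad\text{if }Q\in\FF_1,\qquad\rho(x_Q)<2\kappa r_Q\quad\text{if }Q\in\FF_2 .
\end{equation}
Write $F=g+\sum_{Q\in\FF}h_Q$, where
\[
g=F\chi_{\RR^d\setminus\Omega}+\sum_{Q\in\FF_1}\av F_Q\,\chi_Q,\qquad h_Q=(F-g)\chi_Q .
\]
Then $\|h_Q\|_1\leq2\int_Q|F|$, and $\int h_Q=0$ for $Q\in\FF_1$. The series converges in $L^q(w)$ by dominated convergence, so $|TF|\leq|Tg|+\sum_Q|Th_Q|$ a.e. By Chebyshev's inequality, $uv(\{|TF|>v\})$ is at most
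\[
\sum_{Q\in\FF}uv(Q^*)+2^q\int|Tg|^qw+2\sum_{Q\in\FF}\int_{\RR^d\setminus Q^*}|Th_Q|\,u=I+II+III .
\]

By \eqref{two} and \eqref{stop}, $uv(Q^*)\lesssim m_Q\int_Q|F|$. Hence \eqref{sum} bounds $I$.

For $II$ it suffices to bound $\int|g|^qw$. Outside $\Omega$ we have $|g|^qw=(|F|/v)^{q-1}|F|u\leq|F|u$. On the cubes of $\FF_2$ we have $g=0$. For $Q\in\FF_1$, \eqref{types} and \eqref{two} give
\[
\int_Q|g|^qw\lesssim\av{|F|}_Q\,\av v_{Q^*}^{q-1}\,w(Q)\lesssim m_Q\int_Q|F|,
\]
and \eqref{sum} applies again.

For $III$, fix $Q\in\FF$. For $k\geq2$ let $R_k=2^kr_Q$, $S_k=A(x_Q,R_k)$ and $\Psi_k=1+R_k/\rho(x_Q)$. The annuli $S_k$ cover $\RR^d\setminus Q^*$ up to a null set. We claim that
\[
\|Th_Q\|_{L^s(S_k)}\lesssim R_k^{-d/s'}\|h_Q\|_1\min\{\Psi_k^{-2\theta},2^{-k\delta}\}.
\]
The first bound follows from \eqref{sizeS} and Minkowski's inequality. If $Q\in\FF_1$, we may subtract $K(x,x_Q)$ from the kernel, and the second bound follows in the same way from \eqref{smoothS}. If $Q\in\FF_2$, then $\Psi_k\gtrsim2^k$ by \eqref{types}, and the second bound follows from the first.

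The minimum is at most the geometric mean $\Psi_k^{-\theta}2^{-k\delta/2}$. The cube with center $x_Q$ and side $4R_k$ contains $Q$ and $S_k$, so the choice of $\theta$ gives $\|u\|_{L^{s'}(S_k)}\lesssim R_k^{d/s'}\Psi_k^\theta\,m_Q$. By H\"older's inequality,
\[
\int_{\RR^d\setminus Q^*}|Th_Q|\,u\lesssim m_Q\|h_Q\|_1\sum_{k\geq2}2^{-k\delta/2}\lesssim m_Q\int_Q|F| .
\]
A last use of \eqref{sum} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmM}]
Take $q,w,\theta$ as above with $s=\infty$. By Theorem A we can fix $\sigma\geq2\theta(N_0+1)^2$ such that $M^{\rho,\sigma}$ is bounded on $L^q(w)$. By monotone convergence, it suffices to prove that $uv(E)\lesssim\int Fu$, where $0\leq F\in L_c^\infty$ and $E=\{M^{\rho,\sigma}F>v\}$.

For $x\in E$ choose an open cube $P=P(x)\ni x$ with $\psi(P)^{-\sigma}\av F_P>v(x)$. The choice can be made measurably: by Lindel\"of's theorem, applied to the sets $\{M^{\rho,\sigma}F>\lambda\}$ with $\lambda$ rational, countably many cubes suffice. Let $\chi_P\leq\varphi_P\leq\chi_{2P}$, where $\varphi_P$ has Lipschitz constant $\lesssim1/r_P$. Define
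\[
K(x,y)=\psi(P)^{-\sigma}|P|^{-1}\varphi_P(y)\qquad\text{for }x\in E,\ P=P(x),
\]
and $K(x,y)=0$ for $x\notin E$. The integral operator $T$ with this kernel satisfies $TF>v$ on $E$. Also $|TG|\leq2^{d+\sigma}M^{\rho,\sigma}G$ for every $G$, so $T$ is bounded on $L^q(w)$.

If $K(x,y)\neq0$, then $|x-y|\leq3r_P$, and $1+r_P/\rho(x)\lesssim\psi(P)^{N_0+1}$ by \eqref{far}. This gives \eqref{size} with exponent $\sigma/(N_0+1)$. If $|x-y|>2|y-z|$ and $K(x,y)\neq K(x,z)$, then $y$ or $z$ lies in $2P$, so $|x-y|\leq6r_P$. As $|K(x,y)-K(x,z)|\lesssim r_P^{-d-1}|y-z|$, this gives \eqref{smooth} with $\delta=1$. None of the constants depends on $F$. By Remark~\ref{unify} and Proposition~\ref{main},
\[
uv(E)\leq uv(\{TF>v\})\lesssim\int Fu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmInf} and~\ref{thmS}]
By Lemma~\ref{weights}, Theorem A and Remark~\ref{unify}, Proposition~\ref{main} applies to $T$. By homogeneity, $F\mapsto TF/v$ is bounded from the dense subspace $L_c^\infty$ of $L^1(u)$ into $L^{1,\infty}(uv)$. It therefore extends to $L^1(u)$, and taking $F=fv$ gives \eqref{mixed}. If $F$ also lies in a space $L^p$, $1\leq p<\infty$, on which $T$ is already given and is of weak type $(p,p)$, the two meanings of $TF$ agree, since the truncations of $F$ converge in both norms.

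Finally, let $u^\beta\in A_1^\rho$ and $v\in A_p^\rho(u^\beta)$ with $\beta>s'$. Then $u^{s'}\in A_1^\rho$. Since $m_Q\leq\av u_Q$, Lemma~\ref{key} with $a=b=1$ shows that $v\in A_p^\rho(u)$. This proves the last assertion of Theorem~\ref{thmS}.
\end{proof}

\section{Application: Schr\"odinger type singular integrals}\label{appl}

Let $L=-\Delta+V$ on $\RR^d$, $d\geq3$. Assume that $V\geq0$, $V\not\equiv0$, and that $\av{V^\eta}_B^{1/\eta}\lesssim\av V_B$ for all balls $B$ and some $\eta>d/2$. Z.~Shen \cite{Shen} showed that
\[
\rho(x)=\sup\Big\{r>0:r^{2-d}\int_{B(x,r)}V\leq1\Big\}
\]
satisfies \eqref{rho}. By \cite{Shen,BHQ}, as collected in \cite[Proposition 7]{BPQ}, each of the following is a SCZO of $(s,\delta)$ type for some $\delta>0$:
\begin{enumerate}
\item[(a)] $\nabla L^{-1/2}$, with $1/s=(1/\eta-1/d)^+$;
\item[(b)] $\nabla^2L^{-1}$, with $s=\eta$;
\item[(c)] $V^\gamma L^{-\gamma}$ for $0<\gamma<d/2$, with $s=\eta/\gamma$;
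\item[(d)] $V^{\gamma-1/2}\nabla L^{-\gamma}$ for $1/2<\gamma\leq1$, with $1/s=(1/\eta-1/d)^++(2\gamma-1)/(2\eta)$.
\end{enumerate}
Theorems~\ref{thmInf} and~\ref{thmS} thus give the application in \cite{BPQ}, now with the same condition on $v$ in every case.

\begin{cor}
Each of the operators \textup{(a)--(d)} satisfies \eqref{mixed} whenever $u^{s'}\in A_1^\rho$ and $v\in A_\infty^\rho(u)$.
\end{cor}

\appendix
\section{Two examples concerning the hypotheses}

These examples justify Remark~\ref{remhyp} and play no part in the proofs. Let $d=1$ and $\rho\equiv1$, write $\|x\|=\operatorname{dist}(x,\mathbb Z)$, and put
\[
u(x)=\big(\|x^2\|+(1+|x|)^{-1}\big)^{-1/4}.
\]
For every interval $J$,
\begin{equation}\label{exu}
\av{u^2}_J\preceq\inf_Ju^2,\qquad\sup_Ju\cdot\int_Ju^8\preceq\int_Ju^9 .
\end{equation}
To see this, let $\nu=\inf_J(1+|x|)$. Up to powers of $\psi(J)$, we may replace $1+|x|$ by $\nu$ on $J$. This settles the case $\nu<2$. If $\nu\geq2$, the Jacobian $2|x|$ is comparable to $\nu$ in the same sense. So $x\mapsto\|x^2\|+1/\nu$ sends Lebesgue measure on $J$ to a measure comparable to a multiple of Lebesgue measure on some $[a,b]\subset(0,\infty)$. Then \eqref{exu} reduces to the elementary bounds
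\[
\frac1{b-a}\int_a^b\tau^{-1/2}\,d\tau\leq2b^{-1/2},\qquad a^{-1/4}\int_a^b\tau^{-2}\,d\tau\lesssim\int_a^b\tau^{-9/4}\,d\tau .
\]
In particular, $u^2$ and $u$ belong to $A_1^\rho$. Below, $n$ is a large integer.

\begin{ex}[Weak type $(1,1)$ cannot replace the $L^p$ bounds]
Let $S=\{x\geq e^2:\|x^2\|\leq1/\log x\}$, and let $T$ be the integral operator with kernel
\[
K(x,y)=\chi_S(x)\,\frac{(1-|x-y|)^+}{|x-y|+1/x}.
\]
It satisfies \eqref{size} and \eqref{smooth} with $\delta=1$. For large $y$, the set $S$ has density $\lesssim1/\log y$ in each subinterval of $[y-2,y+2]$ of length $1/y$. Hence $\sup_y\int K(x,y)\,dx<\infty$, and $T$ is even bounded on $L^1$.

Let $f=\chi_{[n,n+1]}$, so that $\int fu\lesssim1$. The set $S\cap[n,n+1]$ has measure $\gtrsim1/\log n$, and on it $Tf\gtrsim\log n$ and $u\gtrsim(\log n)^{1/4}$. Thus \eqref{mixed} fails for $v=1$.
\end{ex}

\begin{ex}[The condition $u^\beta\in A_1^\rho$ cannot be dropped]
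Let
\[
U(x)=\big(\|x\|+(1+|x|)^{-1/4}\big)^{-1},\qquad v=\max\{u,U\}.
\]
If $J$ contains a point whose square is an integer, then $\sup_JU\preceq\sup_Ju$. Otherwise $|J|\lesssim1/\nu$, and so $\sup_JU\lesssim\inf_JU$. In both cases \eqref{exu} gives $\sup_Jv\cdot\int_Jv^{-1}u^9\preceq\int_Ju^9$. Therefore $v\in A_2^\rho(u^9)$, and the hypotheses stated in \cite[Theorem 3]{BPQ} hold with $s=2$ and $\beta=9$.

Let $T$ be principal value convolution with $e^{-x^2}/x$, a SCZO of $(2,1)$ type. Put $\varepsilon=n^{-1/4}$ and $fv=\varepsilon^{-1}\chi_{[n-\varepsilon,n]}$. Then $\int fuv\lesssim1$ by \eqref{exu}. On the set $E=\{x\in[n+\varepsilon,n+1/2]:\|x^2\|\geq1/4\}$ we have
\[
1\leq u\leq2,\qquad\frac1{2(x-n)}\leq v\leq\frac1{x-n},\qquad T(fv)\geq\frac1{2e(x-n)}>\frac v6 .
\]
This set fills a fixed proportion of each subinterval of $[n+\varepsilon,n+1/2]$ of length $\varepsilon$. Hence $uv(E)\gtrsim\log n$, and \eqref{mixed} fails for $t=1/6$.
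\end{ex}

\end{document}
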